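\documentclass[11pt,letterpaper]{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\col}{\mathrm{col}}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\im}{\mu^{\circ}}

\begin{document}

\title{Nearly Smallest DFAs of Any Co-lexicographic Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A DFA of co-lexicographic width $p$ can be indexed for pattern matching in time roughly $p^2$ per character; width one is the Wheeler case. Splitting states can lower the width, but it enlarges the index. How small can a DFA of width at most $p$ for a given regular language be, and can it be found? For $p=1$ this is the Wheeler minimization problem of Alanko et al.\ [SODA 2020], which can be solved exactly. We address every other width.
\begin{enumerate}
\item[(i)] Given any DFA and any feasible $p$, we compute an equivalent DFA of width at most $p$ whose number of states is within a factor $O(\log(p+1))$ of the minimum. The width bound is not relaxed. The running time is polynomial in the input and output sizes, with a degree independent of $p$.
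\item[(ii)] Up to the same factor, the minimum number of states equals the cost of optimal offline \emph{paging} with $p$ slots, when the prefixes of the language request their Myhill--Nerode classes in co-lexicographic order.
\item[(iii)] For every $p\ge2$ the problem has no polynomial-time approximation scheme unless P\,=\,NP, even for explicit lists of words of length at most four.
\end{enumerate}
The factor in (i) does not depend on the language or on the alphabet. Over a fixed alphabet we thus obtain, for every admissible query time, a co-lexicographic index of nearly minimum size.
\end{abstract}

\section{Introduction}

Wheeler graphs~\cite{GMS} carry prefix sorting, and with it compressed indexing, from strings to automata. Alanko, D'Agostino, Policriti and Prezza~\cite{ADPP} asked for the smallest sortable automaton accepting a given language. They characterized the minimum Wheeler DFA and built it in nearly optimal time from any acyclic DFA. Cyclic inputs were handled later~\cite{DMP}, most recently in $O(M\log M)$ time for an output with $M$ transitions~\cite{BCPP}. The problem has a practical side: pan-genome graphs are indexed by splitting their states until they can be sorted~\cite{SVM}.

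A total order is a strong requirement. Many regular languages have no Wheeler automaton, and when one exists it may be exponentially larger than the minimum DFA~\cite{ADPP}. Cotumaccio and Prezza~\cite{CP} therefore moved to partial orders. Every DFA has a \emph{co-lexicographic width} $p$, and has an index whose query time per character depends only on $p$ and the alphabet~\cite{CP,CDPP}. Some slowdown on general graphs is unavoidable under the Orthogonal Vectors hypothesis~\cite{EMT}. A language now has many indexes, one for each equivalent DFA, and size can be traded for width.

The extremes of this trade-off are understood. The width of a given DFA is computable in $O(m\log m)$ time, $m$ being its number of transitions~\cite{BCC}. Whether some equivalent DFA has width at most $p$ can be decided in $O(m^{p+1})$ time~\cite{BCK}. Cotumaccio et al.~\cite{CDPP} construct a canonical DFA of minimum width. They also study the conflict between width and size, and prove a Myhill--Nerode theorem that gives a smallest DFA once the distribution of the prefixes among the $p$ chains is prescribed. For $p\ge2$, however, we know of no published efficient algorithm whose output is guaranteed to be close to the smallest DFA of width $p$. So the questions are: what determines that size? Can it be computed? Can it be approached?

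\subsection{Our Contributions}

Let $N_p(\mathcal L)$ be the least number of states of a DFA for $\mathcal L$ of width at most $p$. Let $\Lambda_p(\mathcal L)\le N_p(\mathcal L)$ be the paging cost of Definition~\ref{def:lambda}.

\begin{enumerate}
\item We compute a DFA for $\mathcal L$ of width at most $p$ with $O(\Lambda_p(\mathcal L)\log(p+1))$ states, in output-polynomial time (Theorem~\ref{thm:main}).
\item It follows that $\Lambda_p$, which ignores the transitions altogether, determines $N_p$ up to a factor $O(\log(p+1))$ (Corollary~\ref{cor:formula}).
\item We show that $N_p$ is NP-hard to approximate within some factor $1+\varepsilon_p$, for each $p\ge2$ (Theorem~\ref{thm:hard}). Exact minimization in the manner of~\cite{ADPP} therefore stops at width one.
\end{enumerate}

The obstacle behind result {\bf 1} is determinism. A DFA of width $p$ is a paging schedule with an extra constraint: a page can be evicted among the strings $\alpha a$ only if its predecessors are evicted among the strings $\alpha$. Belady's optimal rule~\cite{Bel} does not respect this. Nor can we simply schedule one region of the order after another, since regions may be images of each other, and of themselves, even when $\mathcal L$ is finite. We instead impose inequalities that are inherited exactly when a letter is appended. Each allows the cache to overflow on an interval, by an amount exponential in a suitable length of that interval. This forces evictions to be made early, and the logarithm comes from the growth rate.

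We borrow several ideas. Sorting the prefixes and looking at runs of equivalent ones is the viewpoint of~\cite{ADPP}. Phases, and the charging of evictions to surplus pages, come from competitive paging~\cite{ST,FKL}.\footnote{We recall the relaxation behind $\Lambda_p$, in the form of splitting a sequence into $p$ subsequences with few runs, being used for trie compression in a Ca' Foscari thesis by D.~Tonetto. We claim no novelty for the relaxation itself.} The forest of Section~\ref{sec:blocks} is a suffix tree with its suffix links~\cite{Wei}. The gadget for result {\bf 3} adapts Poljak's edge subdivision~\cite{Pol}.

Section~\ref{sec:blocks} builds the length function and a coarse partition of the strings. Section~\ref{sec:min} gives the algorithm and Section~\ref{sec:hard} the lower bound. Full proofs are in the appendix.

\subsection{Definitions}

DFAs are partial, and each state is reachable and can reach a final state. The finite alphabet $\Sigma$ is ordered. The order $\prec$ compares finite or left-infinite strings from right to left, a proper suffix being smaller. Two sets of strings \emph{overlap} if neither entirely precedes the other. Let $I_u$ be the set of strings reaching state $u$. The \emph{width} of a DFA is the largest number of pairwise overlapping sets $I_u$. This is the co-lexicographic width of~\cite{CP,CDPP}; see also~\cite{KOP}. Width one is the Wheeler property, up to input consistency.

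Fix a nonempty regular language $\mathcal L$. Let $\mathcal D$ be its minimum DFA, with $n$ states and transition function $\delta$, and assume that every letter labels a transition. The \emph{color} of $\alpha\in\Pref(\mathcal L)$ is the state of $\mathcal D$ that it reaches. The DFAs for $\mathcal L$ correspond to the finite partitions of $\Pref(\mathcal L)$ into monochromatic classes that are \emph{right invariant}: if $\alpha,\beta$ are in the same class and $\alpha a\in\Pref(\mathcal L)$, then $\alpha a,\beta a$ are in the same class. We obtain our benchmark by dropping this condition.

\begin{definition}\label{def:lambda}
$\Lambda_p(\mathcal L)$ is the least number of classes in a partition of $\Pref(\mathcal L)$ into monochromatic classes, no $p+1$ of which pairwise overlap.
\end{definition}

For finite $\mathcal L$, list the colors of the prefixes in co-lexicographic order and regard them as page requests. Then $\Lambda_p$ is the least number of faults of an initially empty cache of size $p$: a class is the set of requests served during one stay of a page in the cache. From now on $\Lambda=\Lambda_p(\mathcal L)$ is finite. Note that $n\le\Lambda$. We assume $p<n$, since otherwise $\mathcal D$ is optimal. ``Polynomial'' means polynomial in the input size and $\Lambda$.

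An \emph{interval} is a nonempty convex subset of $(\Sigma^*,\prec)$. We write $\col(X)$ for the set of colors occurring in $X$. An interval is \emph{heavy} if $|\col(X)|>p$, and \emph{light} otherwise. Since $\col(Xa)=\delta(\col(X),a)$, appending a letter keeps a light interval light.

A \emph{cut} divides $\Sigma^*$ into a nonempty initial segment and a nonempty remainder. It is \emph{interior} to $X$ if $X$ has strings on both sides of it. The \emph{letter cuts} are the left ends of the intervals $\Sigma^*a$; the first of them follows $\epsilon$. Every other cut has a unique form $xa$, where $x$ is a cut and $xa$ separates $\alpha a$ from $\beta a$ exactly when $x$ separates $\alpha$ from $\beta$. We put $(xa)^-=x$. A set of cuts is \emph{closed} if it contains $x$ whenever it contains $xa$. A finite closed set divides $\Sigma^*$ into intervals $X$ such that each $Xa$ lies within one of them.

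An interval $I$ is \emph{inner} if its ends are cuts $xa$ and $ya$ with the same letter $a$. Then $I=I^-a$, where $I^-$ lies between $x$ and $y$. The \emph{depth} of $I$ is the number of times that $I\mapsto I^-$ can be applied. It is finite, and it does not increase when $I$ is enlarged.

\section{Blocks and Mass}\label{sec:blocks}

Every bound in terms of $\Lambda$ will come from the following lemma.

\begin{lemma}\label{lem:nu}
There is an integer function $\nu$ on intervals, with $\nu(\Sigma^*)=\Lambda-p$, such that:
\begin{enumerate}
\item $\nu(X)\ge|\col(X)|-p$;
\item $\nu(X)\ge\nu(X_1)+\dots+\nu(X_j)$ for disjoint $X_1,\dots,X_j\subseteq X$, $j\ge1$;
\item $\nu(X)>\nu(X')$ if $X'\subseteq X$ and $\col(X')\ne\col(X)$.
\end{enumerate}
In particular, the numbers $|\col(X)|-p$ sum to at most $\Lambda$ over any family of disjoint intervals.
\end{lemma}

Take a finite closed set of cuts containing the cut after $\epsilon$, and call its intervals \emph{parts}. A \emph{node} is a pair $(X,w)$ with $X$ a part and $w\in\Sigma^*$. We identify it with the interval $Xw$ and call $|w|$ its \emph{level}. The \emph{children} of $(X,w)$ are the nodes $(X',aw)$ with $X'a\subseteq X$. They partition $Xw$ unless $X=\{\epsilon\}$. The nodes thus form a forest whose roots are the parts. For $v=(X,wa)$ we put $v^-=(X,w)$; the children of $v$ are the images under $a$ of the children of $v^-$.

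A heavy node is \emph{plain} if it has exactly one heavy child and that child has the same set of colors. Otherwise it is \emph{essential}.

\begin{lemma}\label{lem:ess}
Each level has at most $\Lambda$ heavy nodes, and there are at most $2\Lambda$ essential nodes in total. If $v$ is essential and has positive level, then $v^-$ is essential.
\end{lemma}

Cycles of $\mathcal D$ can produce infinite heavy branches. We remove them by choosing the parts well. Let $\Pi$ be the set of left-infinite strings $\pi$ such that $\Sigma^+w$ is heavy for every finite suffix $w$ of $\pi$. Let $Z_0$ consist of the cut after $\epsilon$ and of the cuts separating the strings below and above some $\pi\in\Pi$.

\begin{lemma}\label{lem:pi}
$Z_0$ is closed, has at most $\Lambda+1$ elements, and can be computed in polynomial time. With the intervals of $Z_0$ as parts, no node of level $2\Lambda$ is heavy.
\end{lemma}

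We use these parts from now on. An \emph{atom} is a light node all of whose proper ancestors are heavy. The atoms partition $\Sigma^*$. If $A$ is an atom of positive level, then $A^-$ is an atom or a heavy node.

Next we need a length under which heavy intervals are long, light intervals are short, and appending a letter stretches nothing. For a function $\mu$ on cuts, let the \emph{mass} $\im(X)$ be the sum of $\mu$ over the cuts interior to $X$.

\begin{lemma}[Mass]\label{lem:mass}
In polynomial time we can compute a finitely supported function $\mu$ from cuts to $[0,2]$ such that:
\begin{enumerate}
\item $\mu(xa)\le\mu(x)$, and hence $\im(Xa)\le\im(X)$;
\item heavy intervals have mass at least $1$, and light intervals have mass at most $4$;
\item $\mu=2$ on $Z_0$, and $\im(\Sigma^*)=O(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}[Sketch]
Append every letter to a sparse set of cuts, discard redundant cuts, and repeat. No single set in this sequence need be closed, but the average of the sequence satisfies property 1.\qed
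\end{proof}

\begin{lemma}[Blocks]\label{lem:blocks}
In polynomial time we can compute a closed set $Y\supseteq Z_0$ of $O(\Lambda)$ cuts whose intervals, called \emph{blocks}, are unions of atoms. Each block is a single atom or has mass less than $1/2$. In particular, all blocks are light.
\end{lemma}
\begin{proof}[Sketch]
Cutting around the heavy children of essential nodes leaves $O(\Lambda)$ cells that depend on each other acyclically. Each cell inherits cuts from earlier cells and discards those it does not need.\qed
\end{proof}

\section{Minimization at Width $p$}\label{sec:min}

A \emph{gap} is a pair $(c,G)$, where $G$ is a maximal nonempty run of consecutive blocks not containing color $c$, and $c$ occurs both before and after $G$. We often identify a gap with its interval. A gap $(d,G')$ is a \emph{parent} of $(c,G)$ if $G$ is inner, $G=G^-a$, $G^-\subseteq G'$ and $\delta(d,a)=c$.

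The algorithm selects a set of gaps closed under parents, and splits each color at its selected gaps. Closure gives right invariance, and each selected gap costs one state.

A gap is selected by giving it a \emph{mark}, which is a run of blocks inside it. A gap may receive several marks. It is \emph{off} on $I$ if one of its marks contains $I$. For a run of blocks $I$, define the \emph{cache}
\[
K(I)=\col(I)\cup\{c:\text{a gap of color $c$ contains $I$ and is not off on $I$}\}.
\]
Marking only shrinks caches, and $I\subseteq I'$ implies $K(I)\subseteq K(I')$. Our goal is $|K(B)|\le p$ for every block $B$.

Enforcing just this goal could be expensive. All the gaps that may be marked at one block might end at the next, so that the whole overflow is paid for again at every block. We therefore constrain longer intervals too, with a growing tolerance. Put
\[
\lambda=\log_2(p+1),\qquad \varphi(z)=2^{\lambda\max(0,\,4z-2)}-1 .
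\]
Thus $\varphi(z)=0$ for $z\le1/2$, and $\varphi(3/4)=p$.

\begin{definition}[Demands]\label{def:demands}
A \emph{demand} is a triple $(I,J,s)$, where $J$ is an interval, $I$ is a run of blocks forming an initial segment of $J$, and $s\ge0$. It is \emph{satisfied} if
\[
|K(I)|\le p+s\qquad\text{or}\qquad K(I)\subseteq\col(J).
\]
Every block $B$ generates demands as follows. Sequences obtained by applying $(\cdot)^-$ continue as long as they are defined.
\begin{itemize}
\item[(a)] If $\im(B)\ge1/2$, it generates $(J,J,0)$ for $J=B,B^-,B^{--},\dots$
\item[(b)] Otherwise, let $J_B$ be the largest interval of mass less than $1$ that has $B$ as an initial segment. For each $J=J_B,J_B^-,J_B^{--},\dots$, write $J_B=Jw$. For each run of blocks $I$ forming an initial segment of $J$, the block generates $(I,J,\varphi(\im(Iw)))$.
\end{itemize}
\end{definition}

Call a gap \emph{long} if its mass exceeds $16$, and \emph{short} otherwise.

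\begin{algorithm}[ht]
\caption{WidthMinimization($\mathcal D,p$)}\label{alg}
\begin{enumerate}
\item Compute $\mu$, the blocks, the gaps and the demands.
\item Mark every long gap with its whole interval.
\item Process the demands $(I,J,s)$ by increasing depth of $I$, breaking ties by decreasing number of blocks in $I$. While the current demand is not satisfied:
\begin{enumerate}
\item choose a gap that contains $I$, is not off on $I$, and whose parents are all off on $I^-$;
\item mark it with $I$.
\end{enumerate}
\item Split the prefixes of each color at the marked gaps of that color, and return the DFA having the resulting classes as states.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:correct}
The choice in Step 3(a) is always possible. Algorithm~\ref{alg} returns a DFA for $\mathcal L$ of width at most $p$.
\end{lemma}
\begin{proof}[Sketch]
If no choice were possible, $K(I)$ would lie in the image of $K(I^-)$. The current demand would then follow from $(I^-,J^-,s)$, which was satisfied earlier.\qed
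\end{proof}

\begin{lemma}\label{lem:count}
Algorithm~\ref{alg} marks $O(\lambda\Lambda)$ gaps.
\end{lemma}
\begin{proof}[Sketch]
Consider the gaps whose marks reach up to a cut $x$ and no further. They leave the cache of an interval ending at $x$, but belong to the cache of the same interval extended by one block. The demand on the longer interval was satisfied first. So the number of these gaps is at most one plus the increase in tolerance. That increase is proportional to $\lambda$, to the mass near $x$, and to the surplus of colors near $x$. Lemma~\ref{lem:nu} pays for the surplus.\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let a DFA for $\mathcal L$ with $m$ transitions be given, together with $p\ge1$ such that $\Lambda_p(\mathcal L)<\infty$. In time polynomial in $m$ and $\Lambda_p(\mathcal L)$, we can compute a DFA for $\mathcal L$ of width at most $p$ with
\[
O\big(\Lambda_p(\mathcal L)\log(p+1)\big)\ \le\ O\big(N_p(\mathcal L)\log(p+1)\big)
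\]
states. The hidden constant and the polynomial do not depend on $p$, $\Sigma$ or $\mathcal L$.
\end{theorem}

\begin{corollary}\label{cor:formula}
There is an absolute constant $C$ such that, for every regular $\mathcal L$ and every $p\ge1$,
\[
\Lambda_p(\mathcal L)\le N_p(\mathcal L)\le C\log_2(p+1)\,\Lambda_p(\mathcal L).
\]
In particular, either both quantities are finite or both are infinite.
\end{corollary}

The hypothesis of Theorem~\ref{thm:main} therefore says only that a solution exists. It always holds for finite languages, and in general it can be tested with~\cite{BCK}.

\section{Hardness Beyond Width One}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every fixed $p\ge2$ there is $\varepsilon_p>0$ such that approximating $N_p(\mathcal L)$ within a factor $1+\varepsilon_p$ is NP-hard. This holds even if $\mathcal L$ is given as a list of words of length at most four, the alphabet being part of the input.
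\end{theorem}

On these inputs the trie is a solution of polynomial size, so the difficulty does not come from the size of the output. The reduction, from vertex cover, is in Appendix~\ref{app:hard}.

\appendix

\section{Indexing with the Resulting Automaton}

Let $\sigma=|\Sigma|$. Cotumaccio et al.~\cite{CDPP} store a DFA of width at most $p$ in $O(\log(p\sigma)+1)$ bits per transition, and decide whether a pattern labels a path in $O(p^2(1+\log\log(4p\sigma)))$ time per character. The output of Theorem~\ref{thm:main} has $O(\sigma N_p\log(p+1))$ transitions. Every DFA for $\mathcal L$ of width at most $p$ has at least $N_p-1$ transitions. We therefore match the query-time bound of any such DFA, with a space bound larger by a factor $O(\sigma\log(p+1))$. For DNA this factor is $O(\log(p+1))$.

\section{Conclusions and Future Extensions}

We have determined the trade-off between width and number of states, for all regular languages, up to a factor logarithmic in the width, and we have shown that a constant-factor loss is unavoidable for every $p\ge2$. Three questions remain open here. First, is a factor independent of $p$ achievable? We know no language with $N_p/\Lambda_p$ large. Second, our running time is a polynomial that we have not optimized; can it be made nearly linear, as for $p=1$? Third, does Theorem~\ref{thm:hard} hold over a fixed alphabet?

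\section{Proofs of Section~\ref{sec:blocks}}

\begin{proof}(of Lemma~\ref{lem:nu})
Fix a partition attaining $\Lambda$. Let $\nu(X)$ be the number of its classes meeting $X$, minus $p$. Properties 1 and 3 hold because classes are monochromatic. For property 2, number the intervals from left to right. The classes meeting both $X_i$ and an earlier interval have strings on both sides of the left end of $X_i$. They pairwise overlap, so there are at most $p$ of them. Hence $X_1$ meets $\nu(X_1)+p$ classes, and each later $X_i$ meets at least $\nu(X_i)$ new ones.\qed
\end{proof}

\begin{proof}(of Lemma~\ref{lem:ess})
Nodes of one level are disjoint, so at most $\Lambda$ of them are heavy.

For a heavy node $v$, let $\Delta(v)$ be $\nu(v)$ minus the sum of $\nu$ over its heavy children. By Lemma~\ref{lem:nu}, $\Delta(v)\ge0$. Moreover $\Delta(v)\ge1$ if $v$ is essential and has at most one heavy child. Fix a level $\ell$. The sum of $\Delta$ over heavy nodes of level less than $\ell$, plus the sum of $\nu$ over heavy nodes of level $\ell$, telescopes to the sum of $\nu$ over heavy roots. This is at most $\Lambda$. So at most $\Lambda$ essential nodes of level less than $\ell$ have at most one heavy child. Also, the forest of heavy nodes of level at most $\ell$ has at most $\Lambda$ leaves, and thus at most $\Lambda$ branching nodes. As $\ell$ is arbitrary, there are at most $2\Lambda$ essential nodes.

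Finally let $v=(X,wa)$ be heavy, so that $v^-$ is heavy. Suppose $v^-$ is plain, with heavy child $u$. Then $ua$ has the same colors as $v$, and the other children of $v$ are images of light nodes. So $v$ is plain.\qed
\end{proof}

It follows that every essential node has level less than $2\Lambda$, whatever the parts are.

\begin{proof}(of Lemma~\ref{lem:pi})
First use the two parts $\{\epsilon\}$ and $\Sigma^+$. The elements of $\Pi$ are the infinite heavy branches of this forest, so $|\Pi|\le\Lambda$. Generate the heavy nodes level by level, using $\col(\Sigma^+w)=\delta(\col(\Sigma^+),w)$. Stop at the first level $\ell\le2\Lambda$ without an essential node. By Lemma~\ref{lem:ess}, no later level has one. So every heavy node $\Sigma^+w$ with $|w|\ge\ell$ has a unique heavy child $\Sigma^+aw$. If $u$ consists of the first $\ell$ letters of $w$, then $\Sigma^+au$ is heavy, so $u$ determines $a$. Each $\pi\in\Pi$ is therefore obtained by iterating a map on at most $\Lambda$ words, and is eventually periodic with a description of polynomial length. Since $\pi a\in\Pi$ implies $\pi\in\Pi$, the set $Z_0$ is closed.

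Now use the intervals of $Z_0$ as parts. Suppose there are infinitely many heavy nodes. By K\"onig's lemma they contain an infinite branch $(X_i,w_i)$, $i\ge0$. The $w_i$ are the suffixes of a left-infinite string $\pi$. Since $X_iw_i\subseteq\Sigma^+w_i$, we have $\pi\in\Pi$. Hence $X_0$, and with it the whole branch, lies on one side of $\pi$. The nodes of the branch are nested and heavy. So some $p+1$ classes of a partition attaining $\Lambda$ meet all of them. Given any string of $X_0$, each of these classes has a string strictly between it and $\pi$. The classes therefore pairwise overlap, a contradiction.

So there are finitely many heavy nodes. One of maximum level is essential, and has level less than $2\Lambda$.\qed
\end{proof}

\begin{proof}(of Lemma~\ref{lem:mass})
Let $h\le2\Lambda$ be the first positive level without heavy nodes. Put $S_0=Z_0$. To obtain $S_{t+1}$, start from the letter cuts and all cuts $xa$ with $x\in S_t$ and $a\in\Sigma$. This set contains $Z_0$, because $Z_0$ is closed. Then, as long as possible, delete a cut outside $Z_0$ whose two adjacent intervals have a light union. Define
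\[
\mu(x)=\frac1h\,\big|\{t:0\le t<2h,\ x\in S_t\}\big| .
\]

Clearly $0\le\mu\le2$, and $\mu=2$ on $Z_0$. If $xa\in Z_0$ then $x\in Z_0$. Otherwise $xa\notin S_0$, and $xa\in S_{t+1}$ implies $x\in S_t$. This proves property 1.

By induction, every interval of $S_t$ is light or lies in a node of level $t$. Indeed, before the deletions the intervals of $S_{t+1}$ are $\{\epsilon\}$ and the images of those of $S_t$, and deletions create only light intervals. For $t\ge h$ all intervals of $S_t$ are therefore light. A heavy interval has an interior cut in each of $S_h,\dots,S_{2h-1}$, so its mass is at least $1$.

An interval with strings on both sides of some $\pi\in\Pi$ contains $\Sigma^+w$ for a long suffix $w$ of $\pi$, so it is heavy. Suppose a light interval had three consecutive cuts of $S_t$ in its interior. The middle one is neither the cut after $\epsilon$ nor the cut of an element of $\Pi$. It lies outside $Z_0$ and would have been deleted. So a light interval has at most two interior cuts in each $S_t$, and mass at most $4$.

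Each cut of $S_t\setminus Z_0$ has two adjacent intervals with a heavy union. Taking every other such cut gives disjoint unions. Hence $|S_t|\le2\Lambda+|Z_0|$, and the total mass is $O(\Lambda)$.\qed
\end{proof}

\begin{proof}(of Lemma~\ref{lem:blocks})
Let $Z$ consist of $Z_0$ and of the cuts that are ends of heavy children of essential nodes. Distinct such children have distinct topmost essential descendants, so $|Z|=O(\Lambda)$. Let $u$ be a heavy child of an essential node $v$. If $v$ has level $0$, then $u^-$ is a part. Otherwise $u^-$ is a heavy child of the essential node $v^-$. Hence $Z$ is closed. Call its intervals \emph{cells}.

\emph{Ordering the cells.} A \emph{boundary} is a cut between two adjacent atoms. A boundary $y\notin Z_0$ separates two children of a unique heavy node $v(y)$. From $v(y)$, descend through plain nodes to the first essential node $b(y)$. The \emph{rank} of $y$ is the level of $b(y)$.

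Fix an essential node $b$, and let $u$ be its highest ancestor such that all nodes from $u$ down to $b$, except $b$, are plain. Then $u$ is a part or a heavy child of an essential node. The boundaries with $b(y)=b$ are those interior to $u$ and not interior to a heavy child of $b$. The ends of $u$ and of those children are in $Z$, whenever they are cuts. So all boundaries interior to one cell have the same $b(y)$, and we may speak of the rank of a cell that has interior boundaries.

If $v(y)$ has level $0$, then $y$ is a letter cut or $y^-\in Z_0$. Otherwise $y^-$ is a boundary with $v(y^-)=v(y)^-$. The node $b(y)^-$ is essential and descends from, or equals, $v(y)^-$. So $y^-$ has smaller rank than $y$.

\emph{Construction.} Start with $Y=Z$ and process the cells by increasing rank. Cells without interior boundaries are atoms and need no work. A boundary $y$ interior to the current cell is a \emph{candidate} if it is a letter cut or $y^-\in Y$. By the above, whether $y^-\in Y$ has already been decided. Divide the cell at its candidates. As long as possible, discard a candidate whose two adjacent intervals have a union of mass less than $1/2$. Add the remaining candidates to $Y$. This keeps $Y$ closed.

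\emph{Blocks have the stated form.} We argue by induction on the rank. It suffices to consider an interval $U$ of the division at all candidates that contains at least two atoms, and to show $\im(U)<1/2$. No boundary $y$ interior to $U$ is a candidate, so each $v(y)$ has positive level. Thus $U=U_1a$ for a letter $a$, where $U_1$ is the union of the nodes $A^-$ over the atoms $A$ of $U$. Each such $A$ is a child of a heavy node $v$ of positive level.

Suppose some $A^-$ is heavy. If $v^-$ were plain, $A^-$ would have the colors of $v^-$, and $A$ would have the colors of $v$ and be heavy. So $v^-$ is essential and the ends of $A^-$ are in $Z$. An end of $A$ interior to $U$ is then a candidate, a contradiction.

Hence all the nodes $A^-$ are atoms, and none of the boundaries between them is in $Y$. So $U_1$ lies in a block with at least two atoms, inside a cell of smaller rank. Therefore $\im(U)\le\im(U_1)<1/2$.

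\emph{Size.} Any two consecutive blocks of one cell have a union of mass at least $1/2$. A cell $X$ thus contains at most $4\im(X)+1$ blocks, and $|Y|=O(|Z|+\im(\Sigma^*))=O(\Lambda)$.\qed
\end{proof}

\section{Proofs of Section~\ref{sec:min}}

We use two facts. First, since $Y$ is closed, $I^-$ is a run of blocks whenever $I$ is an inner run of blocks. Second, let a gap $g$ of color $c$ contain a run of blocks $I$. If $g$ has a parent, then $I$ is inner, say $I=I^-a$. The parent contains $I^-$, and its color $d$ satisfies $\delta(d,a)=c$.

\begin{proof}(of Lemma~\ref{lem:correct})
\emph{A choice exists.} A satisfied demand stays satisfied, since caches only shrink. Suppose the current demand $(I,J,s)$ is not satisfied.

Assume first that $J$ is not inner. Take $c\in K(I)\setminus\col(J)$. A gap of color $c$ contains $I$ and is not off on $I$. If it had a parent, there would be strings $\alpha a$ and $\beta a$ of color $c$ on the two sides of $I$. They would lie outside $J$, so $J$ would be inner. This gap therefore has no parent and can be chosen.

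Assume now that $J=J^-a$ is inner. Then $I=I^-a$ is inner too. By Definition~\ref{def:demands}, $(I^-,J^-,s)$ is a demand. It has smaller depth, so it is satisfied. If no gap can be chosen, every gap containing $I$ and not off on $I$ has a parent that is not off on $I^-$. Together with $\col(I)=\delta(\col(I^-),a)$, this gives
\[
K(I)\subseteq\delta(K(I^-),a).
\]
So either $|K(I)|\le|K(I^-)|\le p+s$, or $K(I)\subseteq\delta(\col(J^-),a)=\col(J)$. Both contradict our assumption.

Each mark removes one color from $K(I)$, so the loop ends after at most $n$ marks.

\emph{The output is a DFA for $\mathcal L$.} Parents of long gaps are long, by Lemma~\ref{lem:mass}(1). With Step 3(a), this shows that parents of marked gaps are marked. Let $\alpha\prec\beta$ have color $d$, and suppose that a marked gap $(c,G)$, with $c=\delta(d,a)$, lies between $\alpha a$ and $\beta a$. Then $G$ is inner, and $G^-$ is a run of blocks between $\alpha$ and $\beta$ that does not contain $d$. It lies in a gap of color $d$ between $\alpha$ and $\beta$. That gap is a parent of $(c,G)$, so it is marked, and $\alpha,\beta$ are in different classes. The partition is therefore right invariant.

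\emph{Width.} Every block $B$ generates a demand $(B,J,0)$ with $J$ light: either $J=B$, or $J=J_B$ has mass less than $1$. Either way of satisfying it gives $|K(B)|\le p$.

The \emph{range} of a class is the run from the first to the last block that it meets. Overlapping classes have intersecting ranges, and pairwise intersecting ranges share a block $B$. Classes of one color have disjoint ranges. If $B$ is in the range of a class of color $c$, then $c$ occurs in $B$ or an unmarked gap of color $c$ contains $B$. So $c\in K(B)$, and at most $p$ classes pairwise overlap.\qed
\end{proof}

\begin{proof}(of Lemma~\ref{lem:count})
Starting from the blocks, merge adjacent intervals as long as some union is light. This gives light \emph{phases} $F_1,\dots,F_r$ such that every $F_i\cup F_{i+1}$ is heavy. Let $W_i$ be the union of the phases $F_j$ with $|j-i|\le35$, and put
\[
e_i=|\col(W_i)|-p .
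\]
Since $n>p$, there are at least two phases, and $e_i\ge1$. The $W_i$ with $i$ in one residue class modulo $71$ are disjoint. By Lemma~\ref{lem:nu},
\begin{equation}\label{eq:sum}
\textstyle\sum_i e_i\le71\Lambda .
\end{equation}
A short gap contains at most $16$ disjoint heavy intervals, and hence at most $33$ whole phases. So if a short gap meets $F_i$, then the gap and its two neighboring blocks lie in $W_i$. In particular its color occurs in $W_i$. We count the marked gaps in four groups.

\emph{1. Long gaps.} An interval meeting at most three phases has mass at most $3\cdot4+2\cdot2=16$. So a long gap $(c,G)$ meets at least four. Let $F_j$ contain the block following $G$. Then $F_{j-2}\cup F_{j-1}\subseteq G$. This union has more than $p$ colors, none equal to $c$, and $c$ occurs in $F_j$. Long gaps with the same $j$ have distinct colors, so there are at most $e_j$ of them.

\emph{2. Short gaps containing a heavy node.} Such a gap contains a heavy node $v$ with no heavy child. These nodes are disjoint and none fits in a phase, so at most one of them begins in each $F_i$. The short gaps containing this $v$ have distinct colors, which lie in $\col(W_i)\setminus\col(v)$, and $v\subseteq W_i$. There are at most $e_i$ of them.

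\emph{3. Short gaps of mass at least $3/4$ that meet a phase $F_i$ with $e_i>p$.} The interval $W_i$ has mass $O(1)$. Take the $O(1)$ cuts at which its cumulative mass reaches or passes a multiple of $1/2$. Each of these gaps has one of those cuts in its interior. Gaps sharing an interior cut have distinct colors, so there are at most $p+e_i<2e_i$ of them per cut.

By~(\ref{eq:sum}), the first three groups contain $O(\Lambda)$ gaps.

\emph{4. The remaining marked gaps.} For $x\in Y$, let $R_x$ be the set of remaining gaps such that $x$ is the rightmost right end of their marks. Let $F_i$ contain the block just before $x$. Let $m_x$ be $\mu(x)$ plus the masses of the two blocks adjacent to $x$. We claim that
\begin{equation}\label{eq:col}
|R_x|\le1+8\lambda\,m_x\,e_i .
\end{equation}

Assume $R_x\ne\emptyset$. Consider the last time that a member $g$ of $R_x$ receives a mark with right end $x$. Let $(I,J,s)$ be the current demand. All caches below are taken just before this mark is made.

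Every other member of $R_x$ already has a mark $I'$ with right end $x$. The runs $I$ and $I'$ are nested, and Step 3 handles a run before every run that it properly contains. So $I\subseteq I'$. Thus the other $|R_x|-1$ members are off on $I$. Their colors are distinct and are not in $K(I)$.

These colors occur in $W_i$. So do all colors in $K(I)$, because $I$ lies in the short gap $g$ and long gaps containing $I$ are off on it. The demand is not satisfied, so $|K(I)|>p+s$, and in particular $|K(I)|\ge p+1$. From $|K(I)|+|R_x|-1\le p+e_i$ we obtain
\begin{equation}\label{eq:basic}
|R_x|\le e_i,\qquad s<e_i .
\end{equation}
If $4\lambda m_x\ge1$, this proves~(\ref{eq:col}). Assume from now on that $4\lambda m_x<1$, and so $m_x<1/4$.

The demand is not of type (a). If it were, $I$ would arise from an atom of mass at least $1/2$ by applying $(\cdot)^-$ repeatedly, so it would be an atom, a heavy node, or a union of parts. An atom $I$ would have mass at least $1/2$ and be the block before $x$, giving $m_x\ge1/2$. A heavy node would put $g$ in group 2. A union of parts would give $x\in Z_0$ and $m_x\ge2$.

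So the demand is of type (b), with $J_B=Jw$ and $s=\varphi(\im(Iw))$. We have $\im(Iw)<3/4$. Otherwise $g$ would have mass at least $3/4$ and $e_i>s\ge p$, putting $g$ in group 3.

Let $I^+$ be $I$ together with the block after $x$. By Lemma~\ref{lem:mass}(1),
\[
\im(I^+w)\le\im(Iw)+m_x<1 .
\]
The maximality of $J_B$ gives $I^+w\subseteq J_B$, that is, $I^+\subseteq J$. So $(I^+,J,s^+)$ is a demand, where $s^+=\varphi(\im(I^+w))$. It was handled before the current one, so it is satisfied. Since $K(I)\subseteq K(I^+)$ and $K(I)\not\subseteq\col(J)$, it must be satisfied through $|K(I^+)|\le p+s^+$.

No member of $R_x$ has a mark extending beyond $x$. Each member therefore has its color in $\col(I^+)$, or contains $I^+$ without being off on it. Either way its color is in $K(I^+)$. Hence
\[
p+s^+\ \ge\ |K(I^+)|\ \ge\ |K(I)|+|R_x|-1\ >\ p+s+|R_x|-1 .
\]
Using $2^z\le1+z$ for $0\le z\le1$, and then~(\ref{eq:basic}), we get
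\[
|R_x|-1<s^+-s\le(s+1)\big(2^{4\lambda m_x}-1\big)\le4\lambda m_x(e_i+1)\le8\lambda m_xe_i .
\]
This proves~(\ref{eq:col}).

For a fixed $i$, the numbers $m_x$ of the cuts assigned to $F_i$ sum to at most $2\im(F_i\cup F_{i+1})=O(1)$, where $F_{r+1}=\emptyset$. Summing~(\ref{eq:col}) over $x$, the fourth group has at most $|Y|+O(\lambda\sum_ie_i)=O(\lambda\Lambda)$ gaps.\qed
\end{proof}

\begin{proof}(of Theorem~\ref{thm:main})
Minimize the input. If $p\ge n$, return $\mathcal D$; otherwise run Algorithm~\ref{alg}. The output has $n\le\Lambda$ states, plus one for each marked gap. Lemmas~\ref{lem:correct} and~\ref{lem:count} give its width and size. It remains to check the running time.

Every cut that we use is a letter cut or a cut of $Z_0$, followed by a word of polynomial length. The cuts of $Z_0$ have the short periodic descriptions found in Lemma~\ref{lem:pi}. Two such cuts are compared by reading letters from the right, and they are equal if a pair of cuts repeats during the comparison. The closure of polynomially many such cuts has polynomial size. Its intervals are the states of a DFA reading $\Sigma^*$, and the reachable part of the product of that DFA with $\mathcal D$ lists the colors in each interval. So all the color sets and masses that we need are computable in polynomial time.

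There are at most $2\Lambda^2$ heavy nodes, and hence polynomially many atoms. The sets $S_t$ are built in at most $4\Lambda$ rounds, each starting from $O(\Lambda|\Sigma|)$ cuts. There are at most $n|Y|$ gaps. In Definition~\ref{def:demands}, the cuts bounding each $J$ belong to the union of $Y$ and the support of $\mu$, which is closed and of polynomial size. The intervals in each sequence have distinct depths, so they are distinct. Thus there are polynomially many demands, and each causes at most $n$ marks. Finally, the output is a quotient of the product of $\mathcal D$ with the DFA of blocks, so its transitions can be read off that product.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Minimum vertex cover in cubic graphs is NP-hard to approximate within some constant factor greater than $1$~\cite{AK}. Let $(V,E)$ be a cubic graph with cover number $\tau$. We build a prefix-closed set $S$ of strings and give each string a label.

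\emph{Construction.} For each edge $e=uv$, take the following sequence of labels, all private to $e$:
\[
c_1\ \underbrace{c_2\ T_1\ c_1\ c_3\ T_2\ c_2}_{u\text{-stretch}}\ c_4\ T_3\ c_3\ \underbrace{c_5\ T_4\ c_4\ c_6\ T_5\ c_5}_{v\text{-stretch}}\ c_6 .
\]
Here $T_i=d_{i,1}\cdots d_{i,p-2}\,z_i\,d_{i,p-2}\cdots d_{i,1}$. Each position of the sequence is realized by a string bearing its label.

A position outside the two stretches is realized by a fresh letter. A position in the $u$-stretch is realized by $x\,u\,a_{e,u}$, where $u$ is used as a letter and $a_{e,u}$ is a new letter. We take $x=\bot$ at the first position of the stretch, $x=\top$ at the last, and a fresh letter $x$ at each position in between. The $v$-stretch is realized in the same way.

Order the alphabet as follows. First come $\bot$, the fresh letters $x$ in the order of their positions, and $\top$. Then come the vertices. Then, edge by edge, come the last letters of the realizing strings, in the order of their positions. The strings of each edge are now consecutive and spell its sequence.

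Let $S$ consist of these strings and their prefixes. Give $\bot u$ and $\top u$ the label $u$, and give every remaining string a label of its own. For each label $c$ add a letter $t_c$, larger than all the letters above. Let
\[
\mathcal L=\{\alpha t_c:\alpha\in S\text{ has label }c\}.
\]
The letters $t_c$ distinguish strings with different labels. Strings with the same label are Myhill--Nerode equivalent: those realizing positions have no extension in $S$, while $\bot u$ and $\top u$ have the same extensions with the same labels. So the colors are the labels, plus one color for the words of $\mathcal L$. Those words come after all of $S$, so there is no reason to split their color. The number of colors is $n=O(p|E|)$.

\emph{Solutions.} Every label occurs at most twice. A solution is thus described by the set $C$ of labels whose two strings reach different states, and it has $n+|C|$ states. Right invariance imposes exactly one kind of condition: if the label bounding a $u$-stretch is in $C$, then $u\in C$.

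The width is one plus the largest number of pairs outside $C$ that strictly enclose a common string. The string labeled $z_i$ is enclosed by exactly $p$ pairs, namely $c_i$, $c_{i+1}$ and $d_{i,1},\dots,d_{i,p-2}$. Every other string is enclosed by at most $p-1$ pairs. So the width is at most $p$ if and only if, for every edge and every $i\le5$, the set $C$ meets
\[
D_i=\{c_i,c_{i+1},d_{i,1},\dots,d_{i,p-2}\}.
\]

\emph{The optimum.} Given a vertex cover, put it into $C$. For each edge $uv$, add $c_2,c_4,c_6$ if $u$ is in the cover, and $c_1,c_3,c_5$ otherwise. This is a solution with $|C|=\tau+3|E|$ when the cover is minimum.

Conversely, consider any solution. Each edge contributes at least three labels to $C$, because $D_1,D_3,D_5$ are disjoint. If neither endpoint of the edge is in $C$, then $c_2,c_5\notin C$. The edge then contributes at least four labels, because $D_1,D_2,D_4,D_5$ are disjoint once $c_2$ and $c_5$ are removed. Adding one endpoint of each such edge to $C\cap V$ gives a vertex cover. Hence $|C|\ge\tau+3|E|$, and
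\[
N_p(\mathcal L)=n+3|E|+\tau .
\]

Since $\tau\ge|E|/3$, we have $N_p(\mathcal L)=O(p\tau)$. A $(1+\varepsilon)$-approximation of $N_p(\mathcal L)$ therefore gives a $(1+O(p\varepsilon))$-approximation of $\tau$. For sufficiently small $\varepsilon=\varepsilon_p$ this is NP-hard.\qed

\end{document}
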